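\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gr}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\ud}{\mathrm{d}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Varieties with one apparent $(n-1)$-tuple point]
{Codimension two varieties of $\p^n$\\ with one apparent $(n-1)$-tuple point}
\author{Claude}
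\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of De Poi's classification of the smooth codimension
two subvarieties of $\p^n$ whose $(n-1)$-secant lines form an irreducible
congruence of order one. It uses no list of varieties of low degree and no
machine computation. It also shows that no further variety appears when the
irreducibility of the congruence is not assumed.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X\subset\p^n$ be a smooth irreducible complex variety of codimension two
and degree $d$. A general point of $\p^n$ lies on a finite number $q(X)$ of
$(n-1)$-secant lines of $X$, called the number of apparent $(n-1)$-tuple
points. When the family $B$ of all the $(n-1)$-secant lines is a congruence,
that is, has dimension $n-1$, the number $q(X)$ is its order.

P.~De Poi \cite{DP} classified the varieties with $q(X)=1$ and $B$
irreducible. He first obtains $d<(n-1)^2$ from the theory of foci. For
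$n\ge6$ he then quotes the computer aided theorem of A.~Holme and
M.~Schneider \cite{HS}. For $n=4,5$ he tests multiple point formulae on the
lists of surfaces and threefolds of low degree, and he excludes the degrees
$13$, $14$, $15$ by a computer search. Later, C.~Peskine \cite{Pe} studied
first order congruences under a different hypothesis, the smoothness of their
fundamental scheme.

Our proof rests on one observation. By the monoidal construction, which
S.~Kwak used to count quadruple points \cite{Kw2}, $q(X)$ is the top Chern
class of a bundle $\E$ of rank $n-1$ on $\p^{n-1}$. If $q(X)=1$ and $n\le5$,
this bundle is globally generated and its general section has a single zero.
So the universal zero locus, which has Picard number two, maps
\emph{birationally} onto the projective space of the sections. Computing its
canonical class in two ways gives at once
\[
d=\binom n2+1-a,\qquad\text{where $a$ is a positive divisor of $n-1$}.
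\]
Thus $d=4,6$ in $\p^4$ and $d=7,9,10$ in $\p^5$, and these are exactly the
degrees that occur. The same argument gives most of the cohomology of the
ideal sheaf of $X$, from which we read off its resolution.

Section~\ref{sec:1} fixes the notation, states the general theorems that we
quote, and proves a lemma on general projections. Section~\ref{sec:2}
describes the varieties of the list and their congruences.
Section~\ref{sec:3} proves two known formulae for $q(X)$: the one just
mentioned, and a product formula of Z.~Ran \cite{R1}, which disposes of
$n\ge6$ in a few lines. The new part of the argument is in
Section~\ref{sec:4}, where we prove the following theorem. In it, $\pi$ is
the sectional genus, $S$ is a general hyperplane section, and $H$, $K$ are
the hyperplane and canonical classes.

\begin{thm}\label{thm:main}
A smooth irreducible subvariety $X\subset\p^n$ of codimension two has
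$q(X)=1$ if and only if it is one of the following:
\begin{enumerate}
\item for $n=2$, a point; $B$ is a pencil;
\item for $n=3$, a twisted cubic; $B$ is a Veronese surface, of multidegree
$(1,3)$;
\item for $n=4$, one of the rational surfaces below:
\begin{enumerate}
\item a projected Veronese surface, with $d=4$, $\pi=0$; $B$ is a linear
congruence, of multidegree $(1,2)$;
\item a Bordiga surface, with $d=6$, $\pi=3$; the multidegree is $(1,8)$;
\end{enumerate}
\item for $n=5$, one of the threefolds below:
\begin{enumerate}
\item a Palatini scroll, which is rational, with $d=7$, $\pi=4$,
$\chi(\OO_S)=\chi(\OO_X)=1$; $B$ is a linear congruence, of multidegree
$(1,3,2)$;
\item a non rational scroll, which $|K+2H|$ makes a $\p^1$-bundle over a
minimal $K3$ surface of $\p^8$, with $d=9$, $\pi=8$,
$\chi(\OO_S)=\chi(\OO_X)=2$; the multidegree is $(1,7,13)$;
\item a rational determinantal threefold of log-general type, linked by two
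quartics to a Bordiga threefold, with $d=10$, $\pi=11$, $\chi(\OO_S)=5$,
$\chi(\OO_X)=1$; the multidegree is $(1,15,20)$.
\end{enumerate}
\end{enumerate}
In each case, if $B$ is irreducible, it is a first order congruence of the
stated multidegree. For the general $X$ of each family, $B$ is irreducible
and smooth.
\end{thm}

This contains Theorem~0.1 of \cite{DP}, where the irreducibility and the
smoothness of the congruences are likewise proved for general members. The
scroll map of (4b) is denoted there by $|K+H|$, which is its expression on
$S$.

\section{Notations, definitions and general projections}\label{sec:1}

The case $n=2$ is trivial, so we assume $n\ge3$, and we put
\[
k:=n-1.
\]
A line is \emph{$m$-secant} if it meets $X$ in a finite scheme of length at
least $m$. We let $B\subset\Gr(1,n)$ be the closure of the set of $k$-secant
lines, and $q(X)$ the number of distinct $k$-secant lines through a general
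point. If $B$ has pure dimension $k$, its \emph{multidegree}
$(a_0,a_1,\dotsc)$ is defined by $[B]=\sum a_i\sigma_{k-i,i}$, and
$a_0=q(X)$. We write $\p(V)$ for the space of lines in $V$. A sheaf is
\emph{acyclic} if all its cohomology, $H^0$ included, vanishes.

Besides the Bertini theorems and standard intersection theory \cite{Fu}, we
quote the following general results.
\begin{itemize}
\item (Kodaira, Kawamata--Viehweg; \cite[\S4.3]{L2}.) If $D$ is a nef and
big divisor on a smooth projective variety $Y$, then $H^i(K_Y+D)=0$ for
$i>0$.
\item (Mumford; \cite[\S1.8]{L2}.) A coherent sheaf $\F$ on a projective
space with $H^i(\F(-i))=0$ for all $i>0$ is globally generated.
\item (Barth, Larsen, Serre; see \cite{Ha}.) If $n=5$, then $H^1(\OO_X)=0$.
If $n\ge6$, then $X$ is the zero scheme of a section of a rank two bundle on
$\p^n$.
\item (Zak \cite{Z}.) If $n=5$ and $X$ is nondegenerate, then
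$H^1(\I_X(1))=0$.
\item (Beilinson; \cite[II.3]{OSS}.) For a coherent sheaf $\F$ on $\p^n$
there is a spectral sequence with
$E_1^{-j,i}=H^i(\F(-j))\otimes\Omega^j(j)$, $0\le j\le n$, converging to $\F$
in total degree zero and to $0$ in the other degrees.
\end{itemize}

The next lemma is a case of the general projection theorems of
\cite{R2} and \cite{GP}. We include the short proof.

\begin{lem}\label{lem:proj}
Let $P\in\p^n$ be a general point. The $m$-secant lines through $P$ form a
set of dimension at most $k-m$, which is empty for $m>k$. A $k$-secant line
through $P$ has no nonzero first order deformation that passes through $P$
and has flat intersection with $X$.
\end{lem}

\begin{proof}
Let $\zeta=\ell\cap X$ have length exactly $m$. Near a point of $\zeta$,
choose equations $f,g$ of $X$ with $f|_\ell=0$. On the deformation of $\ell$
given by $v\in H^0(N_\ell)$, the function $g$ cuts a flat deformation of
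$\zeta$, and $f$ becomes $\epsilon\,\ud f(v)$. So the intersection with $X$
is flat if and only if each $\ud f(v)$ vanishes on $\zeta$. As $X$ is smooth,
the forms $\ud f$ define a surjection $N_\ell\to\OO_\zeta$. Hence these $v$
are the sections of a subsheaf $N'\subset N_\ell=\OO_\ell(1)^{\oplus k}$ of
degree $k-m$.

Stratify the lines not contained in $X$ into finitely many smooth varieties
on which the length is constant. Their tangent spaces lie in $H^0(N')$. By
generic smoothness, $P$ is a regular value of the map from the universal line
over each stratum to $\p^n$. So for every $\ell\ni P$ the bundle $N'$ is
generated at $P$ by its sections, and it has no negative summand. Therefore
$h^0(N'(-P))=k-m$, which gives both assertions.
\end{proof}

\section{Three examples of first order congruences}\label{sec:2}

Let $\p^n=\p(V)$ with $n\le5$. We say that $X$ is of type (D), (L) or (K) if
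there is an exact sequence
\begin{equation}\label{eq:res}
0\to\G\xrightarrow{\alpha}L^*\otimes\OO_{\p^n}\to\I_X(k)\to0,
\end{equation}
where $L$ is a vector space and $\G$ is as in the table:
\[
\begin{array}{c|c|c|c|c}
&n&\G&\G^*&H^0(\G^*)\\ \hline
\text{(D)}&3,4,5&\OO(-1)^{\oplus k}&\OO(1)^{\oplus k}&(V^*)^{\oplus k}\\
\text{(L)}&4,5&\Omega^2(2)&\wedge^2(\Tt(-1))&\wedge^2V\\
\text{(K)}&5&\Omega^4(4)&\Omega^1(2)&\wedge^2V^*
\end{array}
\]
Since $\Hom(\I_X(k),\OO)=0$, we may view $L$ as a subspace of $H^0(\G^*)$, of
dimension $\rk\G+1$. Conversely, a general such subspace defines a variety
$X$, which is smooth by Bertini and connected because \eqref{eq:res} gives
$H^1(\I_X)=0$. These varieties are well known; see \cite{DeP}, \cite{O} and
\cite[\S2]{DP}. The sequence \eqref{eq:res} determines their Hilbert
polynomials, and so the invariants in Theorem~\ref{thm:main}.

Let $\K$ be the bundle on $\Gr(1,n)$ with fibres $H^0(\G^*|_\ell)$. It has
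rank $\dim L-1+k$ and is generated by $H^0(\G^*)$. The following proposition
extends to all three types what \cite[\S2.2]{DP} does for type (D).

\begin{prop}\label{prop:ex}
If $X$ is of type \textup{(D)}, \textup{(L)} or \textup{(K)}, then $q(X)=1$.
If $B$ is irreducible, it has dimension $k$, and $c_k(\K)$ is a positive
integer multiple of $[B]$. For general $L$, $B$ is smooth and irreducible.
\end{prop}

\begin{proof}
If $\ell\cap X$ has length $m$, the cokernel of $\alpha|_\ell$ modulo torsion
is $\OO_\ell(k-m)$. So a line $\ell\not\subset X$ is $k$-secant if and only
if some $\lambda\in\p(L)$ vanishes on it.

The zero locus of $\lambda$ is given, according to the type, by $k$ linear
equations, by $\lambda\wedge x=0$, or by the kernel of a skew form on $\C^6$.
In all cases it is empty or a linear space of positive dimension. Exactly one
$\lambda\in\p(L)$ vanishes at a given $P\notin X$. Hence the $k$-secant lines
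through $P$ form a nonempty projective space, and $q(X)=1$ by
Lemma~\ref{lem:proj}.

Every component of the degeneracy locus of $L\otimes\OO\to\K$ has dimension
at least $k$. As $X$ is not linear, the lines contained in $X$ form a family
of dimension less than $2\dim X-2\le k$. So this locus is supported exactly
on $B$. If $B$ is irreducible, then $\dim B=k$ because $q(X)=1$, and
Porteous' formula applies.

Now let $L$ be general. The scheme
$\tilde B=\{(\lambda,\ell):\lambda|_\ell=0\}\subset\p(L)\times\Gr(1,n)$ is
the zero scheme of a general section of $\OO(1)\boxtimes\K$, so it is smooth.
Its image in $\p(L)$ is that of $\{(\lambda,x):\lambda(x)=0\}$, which is
connected since its fibres over $\p^n$ are nonempty linear spaces. The fibres
of $\tilde B$ over this image are Grassmannians, so $\tilde B$ is connected.
Finally, $L\otimes\OO\to\K$ nowhere has corank two, the expected codimension
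being $2(k+1)>\dim\Gr(1,n)$. Thus $\tilde B\cong B$.
\end{proof}

It remains to name the varieties and to compute $c_k(\K)$. The coefficient of
$\sigma_k$ will always be $1$, so $[B]=c_k(\K)$ whenever $B$ is irreducible.
Let $\Ss$ be the tautological subbundle, and put $u=\sigma_1$,
$v=\sigma_{1,1}$. Then $c(\Ss^*)=1+u+v$, $v\sigma_{i,j}=\sigma_{i+1,j+1}$,
and
\[
u^2=\sigma_2+\sigma_{1,1},\qquad u^3=\sigma_3+2\sigma_{2,1},\qquad
u^4=\sigma_4+3\sigma_{3,1}+2\sigma_{2,2}.
\]
Since $\I_X$ is locally generated by two elements, a presentation such as
$\alpha$ has corank exactly one along $X$. So $X$ is isomorphic to the scheme
of pairs formed by a point $x$ and a line in $\ker\alpha(x)$.

\subsection{Matrices of linear forms}
In type (D), $X\cong\{\alpha(x)y=0\}$ is a complete intersection of $n$
divisors of bidegree $(1,1)$ in $\p^n\times\p^{n-2}$. The projection to
$\p^{n-2}$ has nonempty linear fibres, so it is birational, and by adjunction
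it pulls $\OO(1)$ back to $K+H$. Thus $X$ is rational and $K+H$ is nef and
big.

For $n=3$ this is the twisted cubic, whose chords form a Veronese surface.
For $n=4$ it is the Bordiga surface. For $n=5$ it has degree $10$; after a
general change of basis of $L$, two of the maximal minors link it to the
Bordiga threefold defined by the $3\times4$ matrix of their common rows
\cite{PS}. Here $\K=(\Ss^*)^{\oplus k}$, so $c_k(\K)$ is
\[
u^2+2v,\qquad u^3+6uv,\qquad u^4+12u^2v+6v^2
\]
for $k=2,3,4$. The multidegrees are $(1,3)$, $(1,8)$ and $(1,15,20)$.

\subsection{Linear congruences}
In type (L), $L$ has codimension $k$ in $\wedge^2V$, and
$B=\Gr(1,n)\cap\p(L)$. We have $\K=\wedge^2V/\wedge^2\Ss$ and $c_k(\K)=u^k$,
which gives $(1,2)$ and $(1,3,2)$.

Since $\Omega^1(2)$ is the cokernel of
$\Omega^2(2)\to\wedge^2V^*\otimes\OO$, the sheaf $\I_X(k)$ is also the
cokernel of $L^\perp\otimes\OO\to\Omega^1(2)$. Hence
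$X\cong\{(x,\omega)\in\p^n\times\p(L^\perp):x\in\ker\omega\}$. No
$\omega\in\p(L^\perp)$ has rank two, because $X$ is not linear. For $n=4$,
therefore, $X$ is the plane $\p(L^\perp)$ embedded by five quadratic
Pfaffians: a projected Veronese surface. For $n=5$ it is a $\p^1$-bundle over
the Pfaffian cubic surface in $\p(L^\perp)$, which is smooth since $X$ is.
This is the Palatini scroll, and it is rational.

\subsection{Scrolls over a $K3$ surface}
In type (K), $\G=\Tt(-2)$, so $X$ is isomorphic to the universal line over
$\Sigma=\Gr(1,5)\cap\p(L^\perp)\subset\p^8$. Then $\Sigma$ is a smooth linear
section of dimension two, hence a $K3$ surface, and its hyperplane class
pulls back to $K+2H$. As $h^2(\OO_X)=1$, $X$ is not rational. The Euler
sequence gives $\K=\ker(V^*\otimes\Ss^*\to\Sym^2\Ss^*)$, so
\[
c(\K)=\frac{(1+u+v)^6}{(1+u)(1+2u+4v)},\qquad c_4(\K)=u^4+4u^2v+7v^2.
\]
The multidegree is $(1,7,13)$.

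\section{Two formulae for the apparent multiple points}\label{sec:3}

Let $X$ be arbitrary again. Let $\rho\colon X\to\p^k$ be the projection from
a general point $P$, and let $z$ be a linear form with $z(P)\ne0$. By
Lemma~\ref{lem:proj} the fibres of $\rho$ have length at most $k$. So the
sections $z^{k-1-i}$ define an exact sequence
\begin{equation}\label{eq:mon}
0\to\E^*\to\bigoplus_{i=0}^{k-1}\OO_{\p^k}(i)\to\rho_*\OO_X(k-1)\to0.
\end{equation}
The kernel is locally free of rank $k$, since $\rho_*\OO_X$ is
Cohen--Macaulay of codimension one. This is the monoidal construction of
Gruson--Peskine and Lazarsfeld \cite{L1}; for threefolds see
\cite{Kw1,Kw2}.

\begin{prop}\label{prop:E}
We have $c_1(\E)=d-\binom k2$, $c_k(\E)=q(X)$, and
\begin{equation}\label{eq:coh}
H^i(\E^*(-j))\cong H^i(\I_X(k-1-j))\qquad
\text{for all $i$ and $0\le j\le k$}.
\end{equation}
In particular, $q(X)$ depends only on the Hilbert polynomial of $X$.
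\end{prop}

\begin{proof}
The value of $c_1$ is clear from \eqref{eq:mon}. After a twist by $-j$, with
$0\le j\le k$, the middle term has no higher cohomology, and its sections are
the forms of degree $k-1-j$ on $\p^n$, expanded in powers of $z$. This gives
\eqref{eq:coh}.

Let $s\in H^0(\E)$ be the projection of $\E^*$ to the summand $\OO$. For any
$T\to\p^k$, write locally $\OO_{X\times_{\p^k}T}=\OO_T[z]/J$. The image of
$\E^*_T$ consists of the polynomials of degree less than $k$ in $J$, and $s$
takes their coefficient of $z^{k-1}$. Since $J$ is an ideal,
\begin{equation}\label{eq:zero}
s_T=0\iff\text{$J$ contains no nonzero polynomial of degree less than $k$}.
\end{equation}
This holds exactly when $\OO_T[z]/J$ is free of rank $k$. So the zeros of $s$
are the $k$-secant lines through $P$, and they are reduced by
Lemma~\ref{lem:proj}. Thus $c_k(\E)=q(X)$. The last assertion follows because
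the Hilbert polynomial of a sheaf on $\p^k$ determines its Chern classes.
\end{proof}

The second formula, and the idea of its proof, are due to Ran \cite{R1}.

\begin{prop}\label{prop:ran}
Suppose that $q(X)>0$ and that $X$ is the zero scheme of a section $\tau$ of
a rank two bundle $\R$. Put $e(j):=c_2(\R(-j))=j^2-c_1(\R)j+d$. Then
$e(0),\dotsc,e(k-1)$ are positive, and their product is $k!\,q(X)$.
\end{prop}

\begin{proof}
Let $Z_j$ be the scheme of tuples $(\ell;x_1,\dotsc,x_j)$ such that
$P\in\ell$ and the divisor $x_1+\dotsb+x_j$ of $\ell$ is contained in $X$. It
is finite over $Z_0=\p^k$. For $j\le k$ it is nonempty, and
$\dim Z_j\le k-j$ by Lemma~\ref{lem:proj}. Let $C_j$ be the universal line
over $Z_j$, and let $H$, $h$ be the hyperplane classes of $\p^n$, $\p^k$.

The section $P$ of $C_j$ has class $H-h$, so $H^2=Hh$. The sections $x_i$ are
disjoint from it, so they have class $H$. Dividing $\tau$ by their equations
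gives a section of $\R(-j)$ on $C_j$ whose zero scheme is $Z_{j+1}$. By
induction, $Z_j$ is a local complete intersection of pure dimension $k-j$,
and for $j<k$ the degrees with respect to $h$ satisfy
\[
\deg Z_{j+1}=e(j)\,H^2h^{k-j-1}[C_j]=e(j)\deg Z_j.
\]
Hence $e(j)>0$. By \eqref{eq:zero}, $Z_k\to\p^k$ factors through the $q(X)$
reduced zeros of $s$. Over each of them lies the scheme of the ordered roots
of a polynomial of degree $k$, which has length $k!$.
\end{proof}

\section{The classification}\label{sec:4}

The main step is the following lemma. Comparing two bases of a Picard group
in this way is familiar from special Cremona transformations \cite{ES}. When
the map $\varphi$ below is assumed to be a blow-up with smooth centre, the
divisibility appears in \cite[\S2]{Sa}.

\begin{lem}\label{lem:key}
Let $\E$ be a globally generated bundle of rank $k$ on $\p^k$ with
$c_k(\E)=1$. Then $a:=k+1-c_1(\E)$ is a positive divisor of $k$. Moreover
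$H^i(\E^*(-j))=0$ for all $i$ and $0\le j\le a$, except that
$h^1(\E^*(-1))=1$ when $a=k$.
\end{lem}

\begin{proof}
Choose an exact sequence $0\to\M\to W\otimes\OO\to\E\to0$ with
$\dim W=N+1\ge k+2$, and let
\[
Y:=\p(\M)=\{(y,w):w(y)=0\}\subset\p^k\times\p(W).
\]
This is a smooth variety of dimension $N$, and the hyperplane classes $h$,
$\xi$ of the two factors form a basis of $\Pic Y$. By adjunction,
\begin{equation}\label{eq:K}
K_Y=-ah-(N+1-k)\xi.
\end{equation}

The projection $\varphi\colon Y\to\p^N$ has degree $c_k(\E)=1$, so it is
birational. Hence $\xi$ and the exceptional prime divisors form another basis
of $\Pic Y$, and there is exactly one such divisor $F$. A general member of
$|h|$ is the strict transform of a hypersurface of some degree $m\ge1$. So
$h=m\xi-\mu F$ with $\mu\ge0$, and $\mu=1$ because both pairs are bases. Now
\eqref{eq:K} reads
\[
K_Y-\varphi^*K_{\p^N}=aF+(k-am)\xi.
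\]
The left hand side is a positive multiple of $F$. Therefore $a>0$ and $am=k$.

Let $0\le j\le a$. The class $\xi-jh-K_Y=(a-j)h+(N+2-k)\xi$ is nef and big,
so $H^i(\M^*(-j))=H^i(Y,\xi-jh)=0$ for $i>0$. Since
$\xi-jh=(1-jm)\xi+jF$ and $F$ is exceptional,
\[
H^0(\M^*(-j))=H^0(\p^N,\OO(1-jm)).
\]
This space is $W^*$ if $j=0$, is $\C$ if $j=m=1$, and vanishes otherwise. We
conclude by the sequence $0\to\E^*\to W^*\otimes\OO\to\M^*\to0$, since
$\OO(-j)$ is acyclic for $1\le j\le k$.
\end{proof}

\begin{prop}\label{prop:low}
If $q(X)=1$ and $n\le5$, then $X$ is of type \textup{(D)}, \textup{(L)} or
\textup{(K)}.
\end{prop}

\begin{proof}
The $k$-secant lines fill $\p^n$, so $X$ lies on no hypersurface of degree
less than $k$. In particular it is nondegenerate. Write
$p(t):=\chi(\OO_X(t))$. By Kodaira vanishing, $\I_X(-1)$ has cohomology only
in degree $k$, of dimension $h^0(\omega_X(1))=|p(-1)|$.

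We check that $\E$ is globally generated as in \cite{L1} and \cite{Kw1}. By
\eqref{eq:coh}, $H^i(\E(-i))$ is dual to $H^{k-i}(\I_X(i-2))$ for
$1\le i\le k$. We have just seen that this vanishes for $i=1$ and $i=k$. The
remaining groups are $H^1(\I_X)$ for $k=3$, and $H^2(\I_X)$, $H^1(\I_X(1))$
for $k=4$. They vanish by the connectedness of $X$ and by the theorems of
Barth and Zak.

Thus Lemma~\ref{lem:key} applies. With Proposition~\ref{prop:E} it gives
\[
d=\binom n2+1-a,\qquad a\mid k,
\]
and the cohomology of $\I_X(t)$ for $k-1-a\le t\le k-1$.

We shall show that among the groups $H^i(\I_X(t))$ with $-1\le t\le k-1$, all
vanish except one of the form $H^{r-1}(\I_X(k-r))$. Beilinson's spectral
sequence for $\I_X(k)$ then has a single differential, and it gives an exact
sequence
\[
0\to H^{r-1}(\I_X(k-r))\otimes\Omega^r(r)\to H^0(\I_X(k))\otimes\OO
\to\I_X(k)\to0.
\]
If $r=n$, then $\Omega^n(n)=\OO(-1)$ occurs $k$ times, as first Chern classes
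show, and $X$ is of type (D).

\smallskip\noindent\emph{Case $a=k$.} The lemma covers the whole range, and
the only nonzero group is $H^1(\I_X(k-2))=\C$. As $X$ is connected, $k\ne2$.
So $X$ is of type (L).

\smallskip\noindent\emph{Case $k=2$, $a=1$.} The sheaves $\I_X$ and
$\I_X(1)$ are acyclic, so $r=n$.

\smallskip\noindent\emph{Case $k=3$, $a=1$.} The sheaves $\I_X(1)$ and
$\I_X(2)$ are acyclic, so $p(1)=5$ and $p(2)=15$. The second difference of
$p$ is $d=6$, whence $p(0)=1$ and $p(-1)=3$. From $h^0(\omega_X(1))=3<5$ we
get $h^0(\omega_X)=0$, and then $h^1(\OO_X)=0$. So $\I_X$ is acyclic too, and
$r=n$.

\smallskip
In the two remaining cases $k=4$, and $\I_X(2)$, $\I_X(3)$ are acyclic. Put
$w:=\chi(\I_X(1))$. Then $p(1)=6-w$, $p(2)=21$, $p(3)=56$, and the third
difference of $p$ is $d$. Hence
\begin{equation}\label{eq:p}
p(0)=11-d-3w,\qquad p(-1)=36-4d-6w.
\end{equation}

\smallskip\noindent\emph{Case $k=4$, $a=2$.} Here $d=9$ and $\I_X(1)$ is
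acyclic, so $w=0$, $p(0)=2$ and $p(-1)=0$. Thus $\I_X(-1)$ is acyclic and
$h^0(\omega_X)=0$. Since $h^1(\OO_X)=0$, the only nonzero group is
$H^3(\I_X)=H^2(\OO_X)=\C$. So $X$ is of type (K).

\smallskip\noindent\emph{Case $k=4$, $a=1$.} Here $d=10$. We first show that
$w=0$. The bundles $\E^*$ and $\OO(-1)^{\oplus4}$ have the same rank and first
Chern class, so their Hilbert polynomials differ by a polynomial of degree at
most two. By \eqref{eq:coh} its values at $0,-1,-2$ are $0,0,w$. It is
therefore $w$ times the Hilbert polynomial of $\OO_\Pi(-1)$, where $\Pi$ is a
plane. The Koszul resolution of $\Pi$ gives
\begin{align*}
c(\E)&=(1+h)^4\left(\frac{(1+h)(1+3h)}{(1+2h)^2}\right)^{w}\\
&=1+4h+(6-w)h^2+4h^3+\Bigl(1+\frac{w(w-5)}2\Bigr)h^4.
\end{align*}
Since $c_4=1$, $w$ is $0$ or $5$. A globally generated bundle has
$c_2^2-c_1c_3\ge0$, this being the pull-back of a Schubert class
\cite[Example~12.1.7]{Fu}. So $w=0$.

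Now \eqref{eq:p} gives $p(0)=1$ and $h^0(\omega_X(1))=4<6$. Hence
$h^3(\OO_X)=0$, then $h^2(\OO_X)=0$, and $\I_X$ is acyclic. By adjunction
$h^0(\omega_S)=4<5$, so $h^2(\OO_S(1))=h^0(\omega_S(-1))=0$. The sequence
$0\to\OO_X\to\OO_X(1)\to\OO_S(1)\to0$ shows that
$h^2(\OO_X(1))=h^3(\OO_X(1))=0$. With Zak's theorem, $\I_X(1)$ can have
cohomology only in degree two, and it is acyclic because $w=0$. So $r=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
Let $3\le n\le5$. If $q(X)=1$, then Proposition~\ref{prop:low} and
Section~\ref{sec:2} show that $X$ is in the list and that $B$ is as stated.
Conversely, a variety of the list has the Hilbert polynomial of a variety of
type (D), (L) or (K). So it has $q(X)=1$ by Propositions~\ref{prop:ex} and
\ref{prop:E}.

Suppose now that $n\ge6$ and $q(X)=1$. Then $k\ge5$, and by
Proposition~\ref{prop:ran} there is an integer $c$ such that the numbers
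$e(j)=j^2-cj+d$, for $0\le j<k$, are positive and satisfy
\[
e(0)e(1)\dotsm e(k-1)=k!.
\]
If $c$ were odd, all the $e(j)$ would have the same parity. This is
impossible, since $k!$ is even and not divisible by $2^k$.

So $c$ is even. Let $j_0\in\{0,\dotsc,k-1\}$ be nearest to the integer $c/2$.
Then
\[
e(j)\ge e(j_0)+(j-j_0)^2\ge1+(j-j_0)^2\qquad(0\le j<k).
\]
Hence the $i$-th smallest of the $e(j)$ is at least $1+\lfloor i/2\rfloor^2$.
The first six of these bounds have product $1000>6!$, and the $i$-th exceeds
$i$ for $i\ge7$. So $k=5$. If $j_0\ne2$, the product is at least $200$. If
$j_0=2$, then $c=4$ and the product is $b(b+1)^2(b+4)^2$ with $b=e(2)\ge1$,
which is either $100$ or at least $648$. In no case is it $5!=120$, and this
contradiction completes the proof.
\end{proof}

\begin{thebibliography}{OSS}

\bibitem[DeP]{DeP} W.~Decker and S.~Popescu, \emph{On surfaces in $\p^4$ and
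$3$-folds in $\p^5$}, Vector bundles in algebraic geometry (Durham, 1993),
London Math. Soc. Lecture Note Ser. 208, 1995, 69--100.

\bibitem[DP]{DP} P.~De Poi, \emph{Threefolds of $\p^5$ with one apparent
quadruple point}, arXiv:math/0207104.

\bibitem[ES]{ES} L.~Ein and N.~Shepherd-Barron, \emph{Some special Cremona
transformations}, Amer. J. Math. \textbf{111} (1989), 783--800.

\bibitem[Fu]{Fu} W.~Fulton, \emph{Intersection theory}, second ed., Springer,
1998.

\bibitem[GP]{GP} L.~Gruson and C.~Peskine, \emph{On the smooth locus of
aligned Hilbert schemes, the $k$-secant lemma and the general projection
theorem}, Duke Math. J. \textbf{162} (2013), 553--578.

\bibitem[Ha]{Ha} R.~Hartshorne, \emph{Varieties of small codimension in
projective space}, Bull. Amer. Math. Soc. \textbf{80} (1974), 1017--1032.

\bibitem[HS]{HS} A.~Holme and M.~Schneider, \emph{A computer aided approach
to codimension $2$ subvarieties of $\p_n$, $n\ge6$}, J. Reine Angew. Math.
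\textbf{357} (1985), 205--220.

\bibitem[Kw1]{Kw1} S.~Kwak, \emph{Castelnuovo--Mumford regularity bound for
smooth threefolds in $\p^5$ and extremal examples}, J. Reine Angew. Math.
\textbf{509} (1999), 21--34.

\bibitem[Kw2]{Kw2} S.~Kwak, \emph{Smooth threefolds in $\p^5$ without
apparent triple or quadruple points and a quadruple-point formula}, Math.
Ann. \textbf{320} (2001), 649--664.

\bibitem[L1]{L1} R.~Lazarsfeld, \emph{A sharp Castelnuovo bound for smooth
surfaces}, Duke Math. J. \textbf{55} (1987), 423--429.

\bibitem[L2]{L2} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I},
Springer, 2004.

\bibitem[OSS]{OSS} C.~Okonek, M.~Schneider and H.~Spindler, \emph{Vector
bundles on complex projective spaces}, Birkh\"auser, 1980.

\bibitem[O]{O} G.~Ottaviani, \emph{On $3$-folds in $\p^5$ which are scrolls},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{19} (1992), 451--471.

\bibitem[Pe]{Pe} C.~Peskine, \emph{Order $1$ congruences of lines with smooth
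fundamental scheme}, arXiv:1601.03951.

\bibitem[PS]{PS} C.~Peskine and L.~Szpiro, \emph{Liaison des vari\'et\'es
alg\'ebriques I}, Invent. Math. \textbf{26} (1974), 271--302.

\bibitem[R1]{R1} Z.~Ran, \emph{On projective varieties of codimension $2$},
Invent. Math. \textbf{73} (1983), 333--336.

\bibitem[R2]{R2} Z.~Ran, \emph{The (dimension${}+2$)-secant lemma}, Invent.
Math. \textbf{106} (1991), 65--71.

\bibitem[Sa]{Sa} S.~Sarkar, \emph{Smooth blow up structures on projective
bundles}, arXiv:2412.00021.

\bibitem[Z]{Z} F.~L.~Zak, \emph{Tangents and secants of algebraic varieties},
Transl. Math. Monogr. 127, Amer. Math. Soc., 1993.

\end{thebibliography}

\end{document}
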